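\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[bottom=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\field}{\mathfrak F}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dh}{\widehat{\mathrm{D}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lf}{\Lambda^{\flat}}
\newcommand{\cat}[1]{\mathscr{#1}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}

\numberwithin{equation}{subsection}
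\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\setlist[enumerate]{label=(\alph*)}

\title{The Left Adjoint of Derived Inflation for Locally Profinite Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when inflation along a continuous homomorphism of locally profinite
monoids has a left adjoint on derived categories of smooth representations over
an arbitrary ring. On left-completed derived categories this happens exactly when
the homomorphism is open and the compact open subgroups of its kernel have finite
cohomology in each positive degree, with coefficients in a subgroup of $\Q/\Z$
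attached to the ring. For the usual unbounded derived categories we also give an
exact criterion. It reduces to a condition on the kernel if the kernel or the
target is locally of finite cohomological dimension, and we show that no such
reduction is possible in general. The left adjoint is always the left derived
functor of the coinvariants, which answers a question of Heyer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The setting}
Let $G$ be a $p$-adic reductive group and $P=UM$ a parabolic subgroup. Over a
field of characteristic $p$, smooth representations of $G$ have neither enough
projectives nor exact products. It is therefore far from formal that derived
parabolic induction has a left adjoint. Heyer proved that it does (see also
\cite{SS}), as a consequence of the following result
\cite[Thm.~3.2.3]{Heyer}: if $f\colon S\to T$ is an open surjection of $p$-adic
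monoids and the coefficients form a field of characteristic $p$, then the
inflation functor
\[
f^*\colon \D(T)\longrightarrow \D(S)
\]
between the unbounded derived categories of smooth representations has a left
adjoint. His proof applies the duality theory of \cite{BDS}, and it needs both
categories to be compactly generated.

Since then, Heyer--Mann \cite{HM} have placed this adjoint in a six-functor
formalism over an arbitrary commutative ring. Their category of sheaves on the
classifying stack of a locally profinite group $G$ is the left completion
\[
\Dh(G)=\varprojlim_n \D^{\ge -n}(G).
\]
Pullback along a suave map has a left adjoint, and for groups which are locally
of finite cohomological dimension they relate suaveness to the finiteness of
cohomology \cite[\S\S4--5]{HM}. Over Artinian local rings, the left adjoint of
parabolic induction enters the second adjointness theorem of \cite{HMS}.

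Finite cohomological dimension is essential to these arguments. The purpose of
this article is to find the exact scope of Heyer's theorem. We allow an arbitrary
continuous homomorphism $f\colon S\to T$ of locally profinite monoids, with
kernel $U$, and an arbitrary coefficient ring $\Lambda\neq0$.

\subsection{Main results}
The ring enters through a single invariant. For a prime $p$ put
\[
e_p\coloneqq\inf\{e\ge0\mid p^e\Lambda=p^{e+1}\Lambda\}\in\Z_{\ge0}\cup\{\infty\},
\qquad
\Lf\coloneqq\bigoplus_p p^{-e_p}\Z/\Z\subseteq \Q/\Z,
\]
where $p^{-\infty}\Z/\Z$ means $\Q_p/\Z_p$. Thus $\Lf\cong\Z/p$ for a field of
characteristic $p$, while $\Lf=0$ for a $\Q$-algebra and $\Z^\flat=\Q/\Z$.

\begin{thmintro}[Theorem~\ref{thm:complete}]\label{thm:A}
The functor $f^*\colon\Dh(T)\to\Dh(S)$ admits a left adjoint if and only if $f$
is open and $\HH^n(N,\Lf)$ is finite for all $n\ge1$ and all compact open
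subgroups $N\subseteq U$.
\end{thmintro}

For $p$-adic monoids one has $\D=\Dh$, so that Theorem~\ref{thm:A} contains
Heyer's theorem. For groups of locally finite cohomological dimension, the
existence statement is essentially covered by \cite{HM}. The point of
Theorem~\ref{thm:A} is that nothing is assumed about $S$, $T$, $f$ or $\Lambda$,
and that the condition is also necessary.

Without completion, a uniformity in the cohomological degree appears. We call $U$
\emph{uniformly locally acyclic} if each compact open subgroup $N\subseteq U$ has
an open subgroup $N'$ such that the restriction $\HH^n(N,\Lf)\to\HH^n(N',\Lf)$
vanishes for all $n\ge1$.

\begin{thmintro}[Theorems~\ref{thm:criterion} and~\ref{thm:kernel}]\label{thm:B}
If $f^*\colon\D(T)\to\D(S)$ admits a left adjoint, then $f$ is open and $U$ is
uniformly locally acyclic. The converse holds in each of the following cases:
\begin{enumerate}
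\item $T$ is locally of finite cohomological dimension;
\item $U$ has arbitrarily small compact open subgroups $N$ with
$\HH^n(N,\Lf)=0$ for $n\gg0$; for example, $U$ is locally of finite
cohomological dimension.
\end{enumerate}
Whenever the left adjoint exists, it is the left derived functor of
$\Lambda[T]\otimes_{\Lambda[S]}-$.
\end{thmintro}

The last assertion answers a question raised in \cite[\S3.2]{Heyer}. Case (b)
applies to some kernels all of whose open subgroups have infinite cohomological
dimension, and the conditions in Theorems~\ref{thm:A} and~\ref{thm:B} are not
equivalent; see Example~\ref{ex:products}.

For general $f$, Theorem~\ref{thm:criterion} gives a necessary and sufficient
condition in terms of the relative cohomology of $f$. One would like to replace
it by a condition on $U$, that is, to remove (a) and (b) from
Theorem~\ref{thm:B}. This is impossible.

\begin{thmintro}[Theorem~\ref{thm:counter}]\label{thm:C}
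Let $\Lambda$ be a field of characteristic $p>0$. There is a profinite group $U$
with a continuous action of $T=\prod_{i\ge1}\Z_p$ such that
$\D(\{1\})\to\D(U)$ admits a left adjoint, but $\D(T)\to\D(U\rtimes T)$ does not.
\end{thmintro}

For parabolic induction itself we obtain the exact range of coefficient rings.

\begin{thmintro}[Corollary~\ref{cor:parabolic}]\label{thm:D}
For a proper parabolic subgroup of a $p$-adic reductive group, derived parabolic
induction admits a left adjoint if and only if $\Lambda$ is the product of a ring
in which $p$ is nilpotent and a ring in which $p$ is invertible. In particular,
there is no left adjoint over $\Z$ or $\Z_p$.
\end{thmintro}

The proofs use neither compact generation nor duality. They start from the
description of derived products by germs of cohomology classes, which for sheaves
is due to Roos \cite[Prop.~1.6]{Roos}. The conditions obtained in this way are
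analogous to local contractibility, cf.\ \cite[\S A.1]{HA}. Their translation into
finiteness conditions resembles Brown's criterion \cite{Brown}. The group $U$ in
Theorem~\ref{thm:C} was suggested by Borsuk's locally contractible compactum with
homology in all degrees \cite{Borsuk}.

One question is left open. The kernels in our examples are not virtually pro-$p$,
and we do not know whether a pro-$p$ group which is uniformly locally acyclic over
$\F_p$ must have finite virtual cohomological dimension. If so, the converse in
Theorem~\ref{thm:B} would hold for all locally pro-$p$ kernels.

\subsection{Structure of the paper}
In \S\ref{sec:foundations} we collect facts on smooth representations and their
derived categories, and we reduce local acyclicity over $\Lambda$ to a statement
about $\Lf$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
\S\ref{sec:inflation}, and Theorem~\ref{thm:D} in \S\ref{sec:parabolic}. The
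examples and the proof of Theorem~\ref{thm:C} occupy \S\ref{sec:examples}.

\subsection{Notation and conventions}
The ring $\Lambda\ne0$ is associative and unital. As in \cite{Heyer}, a
\emph{locally profinite monoid} is an open submonoid of a locally profinite group,
and a \emph{$p$-adic monoid} is an open submonoid of a $p$-adic Lie group. We fix
a continuous homomorphism $f\colon S\to T$ of locally profinite monoids and put
$U\coloneqq f^{-1}(1)$.

We write $\cK(S)$ for the set of compact open subgroups of $S$, and likewise for
$T$ and $U$. A \emph{basis} is a subset of it which is a neighbourhood basis of
$1$. For $K\in\cK(S)$ we put $K_U\coloneqq K\cap U$. These groups form a basis of
$\cK(U)$. Every open subgroup $N\subseteq K_U$ equals $K'_U$ for some open subgroup
$K'\subseteq K$: take $K'=NK_1$, with $K_1$ open normal in $K$ and
$K_1\cap U\subseteq N$.

Cohomology of profinite groups is continuous cohomology with discrete
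coefficients. Abelian groups and $\Lambda$-modules carry the trivial action. We
say that a subgroup $N'\subseteq N$ \emph{kills} $\HH^n(N,V)$ if the restriction
to $\HH^n(N',V)$ is the zero map.

\section{Foundations}\label{sec:foundations}
\subsection{Smooth representations}
We use the following facts from \cite[\S2.2]{Heyer}, whose proofs work over any
ring. The category $\Rep(S)$ of smooth $\Lambda[S]$-modules is Grothendieck
abelian. Its products are the smooth vectors in the products of modules. It is
generated by the modules $\Lambda[S/K]$, with $K$ in any basis. Restriction to
$K\in\cK(S)$ has the exact left adjoint
$\ind_K^S=\Lambda[S]\otimes_{\Lambda[K]}-$, so it preserves injective objects and
K-injective complexes. Note also that $W\in\Rep(K)$ is a $K$-equivariant direct
summand of $\ind_K^SW$, because $S\smallsetminus K$ is stable under $K$ on both
sides.

\begin{lem}\label{lem:open}
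The functor $f^*\colon\Rep(T)\to\Rep(S)$ preserves products if and only if $f$ is
open. In this case it has the left adjoint
$\LL^0\coloneqq\Lambda[T]\otimes_{\Lambda[S]}-$.
\end{lem}
\begin{proof}
If $f$ is open, the groups $f(K)$ form a basis of $\cK(T)$. Hence a vector in a
$\Lambda[T]$-module is smooth for $T$ if and only if it is smooth for $S$. This
shows that $f^*$ preserves products. It also shows that $\LL^0V$ is generated by
smooth vectors, hence smooth, for $V\in\Rep(S)$. The adjunction is then clear.

Conversely, suppose that $f^*$ preserves products. Choose $K\in\cK(S)$ such that
$f(K)$ lies in some member of $\cK(T)$, and let $H$ run through all such members.
The vector $(1\cdot H)_H\in\prod_H\Lambda[T/H]$ is fixed by $K$, and so it is
smooth for $T$. Its stabilizer $\bigcap_HH=f(K)$ is therefore open. For an open
subgroup $K'\subseteq K$ the group $f(K')$ is closed of finite index in $f(K)$,
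hence open. As the sets $sK'$ form a basis of the topology of $S$, the map $f$ is
open.
\end{proof}

\begin{lem}\label{lem:shapiro}
Assume that $f$ is open, and let $K\in\cK(S)$ and $n\ge0$.
\begin{enumerate}
\item Let $V$ be a $\Lambda$-module and $W=\Ind_1^{f(K)}V$. Restriction and
evaluation at $1$ give a bijection
$\HH^n(K,f^*W)\to\HH^n(K_U,W)\to\HH^n(K_U,V)$.
\item If $I\in\Rep(T)$ is injective, then $\HH^n(K,f^*I)\to\HH^n(K_U,I)$ is
injective.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f^*W=\Ind_{K_U}^KV$, part (a) is Shapiro's lemma. In (b), the restriction of
$I$ to $f(K)$ is injective, hence a direct summand of $\Ind_1^{f(K)}I$. Now apply
(a).
\end{proof}

\subsection{The derived category}
We regard $\D(S)\coloneqq\D(\Rep(S))$ as a stable $\infty$-category. Both $\D(S)$
and its subcategories $\D^{\ge-n}(S)$ are presentable, and the latter are closed
under limits and filtered colimits \cite[Prop.~1.3.5.21]{HA}. The functor $f^*$ is
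$t$-exact and preserves colimits. By the adjoint functor theorem
\cite[Cor.~5.5.2.9]{HTT} it has a left adjoint, on $\D$ or on $\D^{\ge-n}$, if and
only if it preserves products there. In particular, it makes no difference
whether a left adjoint on $\D$ is required for the $\infty$-categories or for the
triangulated categories.

The \emph{left completion} $\Dh(S)$ is the limit of the categories
$\D^{\ge-n}(S)$ along the truncation functors. It is stable, it has a
$t$-structure, and its bounded below part is $\D^+(S)$
\cite[Prop.~1.2.1.17]{HA}.

Products in $\D(S)$ are termwise products of K-injective representatives
\cite[Tag~07D9]{Stacks}. For a K-injective complex $X$ we put
$\HH^n(K,X)\coloneqq\HH^n(X^K)=\Hom_{\D(S)}(\Lambda[S/K],X[n])$, so that
\begin{equation}\label{eq:germs}
\HH^n(X)=\varinjlim_{K\in\cK(S)}\HH^n(K,X).
\end{equation}
For $I$ injective and $X$ in $\D(S)$ or $\Dh(S)$ we have
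\begin{equation}\label{eq:injective}
\Hom(X,I[n])=\Hom\bigl(\HH^{-n}(X),I\bigr).
\end{equation}
Thus the shifts of injective objects detect zero objects and isomorphisms.

\begin{defn}
We call $T$ \emph{locally of finite cohomological dimension} if there are
$H_0\in\cK(T)$ and $d\ge0$ with $\HH^n(H_0,W)=0$ for all $n>d$ and
$W\in\Rep(H_0)$.
\end{defn}

By Shapiro's lemma the same $d$ works for all open subgroups of $H_0$. Every
$p$-adic monoid has this property \cite{Lazard}.

\begin{lem}\label{lem:leftcomplete}
If $T$ is locally of finite cohomological dimension, then $\D(T)\to\Dh(T)$ is an
equivalence. In particular, $Y\cong\varprojlim_n\tau^{\ge-n}Y$ for all
$Y\in\D(T)$.
\end{lem}
\begin{proof}
The functor is conservative, and its right adjoint sends $(Y_n)_n$ to
$Y\coloneqq\varprojlim_nY_n$. It suffices to show that the counit is an
isomorphism. For $H\subseteq H_0$ open, the tower $\HH^m(H,Y_n)$ is constant for
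$n\ge d-m$. The Milnor sequence gives $\HH^m(H,Y)\cong\HH^m(H,Y_n)$ for these $n$,
and then \eqref{eq:germs} gives $\HH^m(Y)\cong\HH^m(Y_n)$.
\end{proof}

The next lemma lets us pass from $\Dh$ back to $\D$ when neither $\D(S)$ nor
$\D(T)$ is left complete.

\begin{lem}\label{lem:descend}
Suppose that $f^*\colon\Dh(T)\to\Dh(S)$ has a left adjoint $\widehat{\LL}$, and
that $\widehat{\LL}(\Lambda[S/K])$ is bounded below for all $K$ in some basis.
Then $f^*\colon\D(T)\to\D(S)$ has a left adjoint.
\end{lem}
\begin{proof}
Let $\cat P_S\subseteq\Rep(S)$ be the full subcategory of finite direct sums of
these modules $\Lambda[S/K]$. Let $\cat M$ be the derived category of additive
presheaves of abelian groups on $\cat P_S$. For a presentable stable $\cat E$,
colimit-preserving functors $\cat M\to\cat E$ are equivalent, by restriction, to
additive functors $\cat P_S\to\cat E$; see \cite[Prop.~5.5.8.15]{HTT} and
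\cite[Prop.~1.3.3.14, Cor.~1.4.4.5]{HA}.

By the Gabriel--Popescu theorem \cite{Mitchell}, the functor from $\Rep(S)$ to
additive presheaves on $\cat P_S$ is fully faithful and has an exact left adjoint.
Using K-injective resolutions, we see that the induced functor
$q\colon\cat M\to\D(S)$ has a fully faithful right adjoint. Colimit-preserving
functors on $\D(S)$ are therefore the same as colimit-preserving functors on
$\cat M$ which vanish on $\ker q$. In particular, restricting such functors to
$\cat P_S$ is fully faithful. The same holds for $T$ and the category $\cat P_T$
formed from all of $\cK(T)$.

\emph{The functor and the unit.} By hypothesis, $\widehat{\LL}$ restricts to an
additive functor $\cat P_S\to\D^+(T)$. This functor and the unit extend to a
colimit-preserving functor $\ell\colon\cat M\to\D(T)$ and a transformation
$q\to f^*\ell$. For $Y\in\D^+(T)$, the induced map of mapping spectra from
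$\Map(\ell X,Y)$ to $\Map(qX,f^*Y)$ is an equivalence if $X\in\cat P_S$. Hence it
is an equivalence for all $X\in\cat M$. By \eqref{eq:injective}, $\ell$ vanishes on
$\ker q$. We obtain a colimit-preserving functor $\LL\colon\D(S)\to\D(T)$ and a
transformation $\eta\colon\id\to f^*\LL$ such that
\[
\theta\colon\Map(\LL X,Y)\longrightarrow\Map(X,f^*Y),\qquad
g\longmapsto f^*g\circ\eta_X,
\]
is an equivalence for all $X\in\D(S)$ and $Y\in\D^+(T)$.

\emph{The counit.} A space of natural transformations is an end of mapping spaces,
and $\cat P_T\subseteq\D^+(T)$. Hence $\theta$ provides a transformation
$\varepsilon\colon\LL f^*\to\id$ of functors on $\cat P_T$ with
$f^*\varepsilon\circ\eta f^*\simeq\id$. All functors involved preserve colimits.
So $\varepsilon$ and this identity extend to $\D(T)$.

Now let $X$ and $Y$ be arbitrary, and work in the homotopy categories. Every
$h\colon X\to f^*Y$ satisfies $\theta(\varepsilon_Y\circ\LL h)=h$, so $\theta$ is
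surjective. In particular, $\sigma\coloneqq\varepsilon_{\LL X}\circ\LL\eta_X$
satisfies $\theta(\sigma)=\eta_X$, whence $\theta(g\sigma)=\theta(g)$ for all
$g\colon\LL X\to Y$. For $Y\in\D^+(T)$ this gives $g\sigma=g$. Thus $\sigma$ is an
isomorphism by \eqref{eq:injective}. Finally, for arbitrary $Y$, the formula
$\varepsilon_Y\circ\LL\theta(g)=g\sigma$ shows that $\theta$ is injective.
\end{proof}

\subsection{Local acyclicity}
\begin{defn}
We call $U$ \emph{locally acyclic} (over $\Lambda$) if for all $N\in\cK(U)$ and
$n\ge1$ there is an open subgroup $N'\subseteq N$ which kills $\HH^n(N,V)$ for
every $\Lambda$-module $V$. We call $U$ \emph{uniformly locally acyclic} if $N'$
can be chosen independently of $n$.
\end{defn}

Both conditions may be checked on a basis. Proposition~\ref{prop:flat} will show
that the second agrees with the one in the introduction.

Let $\varphi\colon A\to A'$ be a homomorphism of torsion abelian groups and $V$ an
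abelian group. We say that $\varphi$ is \emph{$V$-null} if $\varphi\otimes V=0$
and $\Tor_1^{\Z}(\varphi,V)=0$.

\begin{lem}\label{lem:null}
The map $\varphi$ is $\Lf$-null if and only if it is $V$-null for every
$\Lambda$-module $V$.
\end{lem}
\begin{proof}
We may assume that $A$ and $A'$ are $p$-primary. Write $e=e_p$. We show that both
conditions are equivalent to the following one:
\begin{itemize}
\item[$(*)$] $\varphi$ is $\Z/p^b$-null for all integers $1\le b\le e$.
\end{itemize}
If $e=\infty$, then $(*)$ and $\Lf$-nullity both say that $\varphi=0$. If
$e<\infty$, they are equivalent because $A/p^b$ is a quotient of $A/p^e$ and
$A[p^b]$ is a subgroup of $A[p^e]$.

For $1\le b\le e$ the element $1\in\Lambda/p^b\Lambda$ has order $p^b$, so it
generates a direct summand of this abelian group. Hence nullity for all
$\Lambda$-modules implies $(*)$. For the converse we may assume $e<\infty$. Let
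$V$ be a $\Lambda$-module. Since $p^e\in p^{e+1}\Lambda$, we have
$p^eV=p^{e+1}V$ and $V[p^e]=V[p^{e+1}]$. Therefore
\begin{equation}\label{eq:fitting}
V=V[p^e]\oplus p^eV,
\end{equation}
and $p$ acts bijectively on $p^eV$. By Pr\"ufer's theorem, $V[p^e]$ is a direct sum
of groups $\Z/p^b$ with $b\le e$. So $(*)$ implies that $\varphi$ is $V$-null.
\end{proof}

\begin{prop}\label{prop:flat}
\leavevmode
\begin{enumerate}
\item $U$ is locally acyclic if and only if $\HH^n(N,\Lf)$ is finite for all
$n\ge1$ and all $N\in\cK(U)$. It suffices to check this for $N$ in a basis.
\item $U$ is uniformly locally acyclic if and only if each $N\in\cK(U)$ has an
open subgroup which kills $\HH^n(N,\Lf)$ for all $n\ge1$.
\item Let $N$ be profinite and $d\ge1$. If $\HH^n(N,\Lf)=0$ for $n\ge d$, then
$\HH^n(N,V)=0$ for $n>d$ and all $\Lambda$-modules $V$.
\end{enumerate}
\end{prop}
\begin{proof}
The complex $C^\bullet(N,\Z)$ of continuous cochains is torsion-free, and
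$C^\bullet(N,V)=C^\bullet(N,\Z)\otimes V$. Hence there are natural exact sequences
\begin{equation}\label{eq:uct}
0\to\HH^n(N,\Z)\otimes V\to\HH^n(N,V)\to
\Tor_1^{\Z}\bigl(\HH^{n+1}(N,\Z),V\bigr)\to0.
\end{equation}
Here $\HH^n(N,\Z)$ is torsion for $n\ge1$, and it is zero for $n=1$.

Let $m\le\infty$. Call an inclusion $N'\subseteq N$ \emph{$(V,m)$-null} if
$\HH^n(N,\Z)\to\HH^n(N',\Z)$ is $V$-null for all integers $1\le n\le m$. From
\eqref{eq:uct} we read off two facts.
\begin{itemize}
\item If $N'$ kills $\HH^n(N,V)$ for $1\le n\le m$, then $N'\subseteq N$ is
$(V,m)$-null.
\item If $N''\subseteq N'$ and $N'\subseteq N$ are $(V,m)$-null, then $N''$ kills
$\HH^n(N,V)$ for $1\le n<m$.
\end{itemize}
By Lemma~\ref{lem:null}, we may therefore replace the class of all
$\Lambda$-modules by the single group $\Lf$ in both parts of the definition of
local acyclicity. This proves (b).

Each class of positive degree restricts to zero on some open subgroup. Hence the
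finiteness in (a), for $N$ in a basis, implies local acyclicity. We prove the
converse for all $N$ at once, by induction on $n$. Choose an open normal subgroup
$N'\subseteq N$ which kills $\HH^n(N,\Lf)$. By the Hochschild--Serre spectral
sequence, $\HH^n(N,\Lf)$ has a finite filtration whose graded pieces are
subquotients of the groups
\[
\HH^{n-b}\bigl(N/N',\HH^b(N',\Lf)\bigr),\qquad 0\le b<n.
\]
For $b\ge1$ these are finite by induction. For $b=0$ finiteness follows from
\eqref{eq:uct} for the finite group $N/N'$, since multiplication by a non-zero
integer on $\Lf$ has finite kernel and cokernel. This proves (a).

In (c), the identity of $\HH^n(N,\Z)$ is $\Lf$-null for $n>d$ by \eqref{eq:uct}.
Apply Lemma~\ref{lem:null} and then \eqref{eq:uct} again.
\end{proof}

\section{The left adjoint of derived inflation}\label{sec:inflation}
\subsection{Products and relative cohomology}
In this subsection $f$ is open. Represent $Y\in\D(T)$ by a K-injective complex,
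choose a K-injective resolution $f^*Y\to J$, and let $C_Y$ be its cone. For
$K\in\cK(S)$ we define the \emph{relative cohomology}
\[
\HH^n_f(K,Y)\coloneqq\HH^n(C_Y^K).
\]
It comes with restriction maps to open subgroups, and it sits in a long exact
sequence
\begin{equation}\label{eq:les}
\dotsb\to\HH^n(f(K),Y)\to\HH^n(K,f^*Y)\to\HH^n_f(K,Y)\to\HH^{n+1}(f(K),Y)\to\dotsb.
\end{equation}

\begin{lem}\label{lem:products}
Let $\cat Y$ be a class of objects of $\D(T)$. The following are equivalent:
\begin{enumerate}
\item $f^*$ preserves the product of every family in $\cat Y$.
\item For all $K\in\cK(S)$ and $n\in\Z$ there is an open subgroup $K'\subseteq K$
which kills $\HH^n_f(K,Y)$ for every $Y\in\cat Y$.
\end{enumerate}
If $\cat Y$ is stable under shifts, then $K'$ in (b) can be chosen independently
of $n$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:open}, the cone of $f^*\prod_iY_i\to\prod_if^*Y_i$ is represented
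by the termwise product of the complexes $C_{Y_i}$ in $\Rep(S)$. This is the
complex $\bigcup_K\prod_iC_{Y_i}^K$, whose $n$-th cohomology is
\[
\varinjlim_K\prod_i\HH^n_f(K,Y_i).
\]
Under (b) this vanishes. Suppose that (b) fails for $K$ and $n$. For each open
subgroup $K'\subseteq K$, choose $Y_{K'}\in\cat Y$ and a class in
$\HH^n_f(K,Y_{K'})$ with non-zero restriction to $K'$. Together these classes
define a non-zero element of the colimit for the family $(Y_{K'})_{K'}$. For the
last assertion, take the subgroup $K'$ belonging to $n=0$.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $K'\subseteq K$ be in $\cK(S)$ and let $n\ge1$. If $K'$ kills $\HH^n_f(K,Y)$
for all $Y\in\Rep(T)$, then $K'_U$ kills $\HH^n(K_U,V)$ for all $\Lambda$-modules
$V$.
\end{lem}
\begin{proof}
Put $W=\Ind_1^{f(K)}V$ and $Y=\ind_{f(K)}^TW$. By \eqref{eq:les}, the restriction
to $K'$ of any class in $\HH^n(K,f^*Y)$ is inflated from $f(K')$, and so it
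vanishes on $K'_U$. Thus $K'_U$ kills $\HH^n(K,f^*Y)$, and hence also its direct
summand $\HH^n(K,f^*W)$. We conclude by Lemma~\ref{lem:shapiro}(a).
\end{proof}

\subsection{The left-complete case}
\begin{thm}\label{thm:complete}
The following assertions are equivalent:
\begin{enumerate}
\item $f^*\colon\Dh(T)\to\Dh(S)$ admits a left adjoint.
\item $f^*\colon\D^{\ge0}(T)\to\D^{\ge0}(S)$ preserves products.
\item $f$ is open and $U$ is locally acyclic.
\item $f$ is open and $\HH^n(N,\Lf)$ is finite for all $n\ge1$ and $N\in\cK(U)$.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (c) and (d) is Proposition~\ref{prop:flat}(a).

(a)$\Rightarrow$(b). If $\widehat{\LL}$ is the left adjoint, then
$\tau^{\ge0}\widehat{\LL}$ is left adjoint to the functor in (b).

(b)$\Rightarrow$(a). By the adjoint functor theorem, $f^*$ has a left adjoint
$\LL_n$ on each $\D^{\ge-n}$. Let $X=(X_n)_n\in\Dh(S)$, and let
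$\eta_n\colon X_n\to f^*\LL_nX_n$ be the unit. Since $f^*$ commutes with
truncation, $\tau^{\ge-n}\eta_{n+1}$ is a map $X_n\to f^*\tau^{\ge-n}\LL_{n+1}X_{n+1}$.
It has the universal property of $\eta_n$, because for $Y\in\D^{\ge-n}(T)$ we have
\[
\Map(\tau^{\ge-n}\LL_{n+1}X_{n+1},Y)\simeq\Map(X_{n+1},f^*Y)\simeq\Map(X_n,f^*Y).
\]
Hence the $\LL_nX_n$ form an object $Z\in\Dh(T)$, and the $\eta_n$ form a map
$X\to f^*Z$. Mapping spaces in $\Dh$ are the limits of those in the $\D^{\ge-n}$.
Therefore $\Map(Z,Y)\to\Map(X,f^*Y)$ is an equivalence for all $Y\in\Dh(T)$.

(b)$\Rightarrow$(c). Taking $\HH^0$, we see that the underived functor $f^*$
preserves products. So $f$ is open by Lemma~\ref{lem:open}. Now apply
Lemma~\ref{lem:products} with $\cat Y=\Rep(T)$, followed by
Lemma~\ref{lem:necessary}.

(c)$\Rightarrow$(b). For $I\in\Rep(T)$ injective, $\HH^n_f(K,I)$ vanishes if
$n\le0$ and equals $\HH^n(K,f^*I)$ if $n\ge1$. Given $K$ and $n\ge1$, choose
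$K'\subseteq K$ such that $K'_U$ kills $\HH^n(K_U,V)$ for all $\Lambda$-modules
$V$. By Lemma~\ref{lem:shapiro}(b) for $K'$, the group $K'$ kills $\HH^n(K,f^*I)$
for every injective $I$. By Lemma~\ref{lem:products}, the derived functor $f^*$
preserves products of injective objects.

Let now $Y_i$ be complexes of injectives in degrees $\ge0$. Consider the triangles
$\sigma^{>m}Y_i\to Y_i\to\sigma^{\le m}Y_i$ of stupid truncations. By induction on
$m$, the functor $f^*$ preserves $\prod_i\sigma^{\le m}Y_i$. Both
$f^*\prod_i\sigma^{>m}Y_i$ and $\prod_if^*\sigma^{>m}Y_i$ lie in $\D^{>m}(S)$.
Hence $f^*\prod_iY_i\to\prod_if^*Y_i$ is bijective on cohomology in degrees $<m$.
As $m$ is arbitrary, (b) follows.
\end{proof}

\subsection{The unbounded case}
We use derived functors in the sense of Deligne \cite[\S1.2]{Deligne}. Thus, for
$f$ open, the left derived functor of $\LL^0$ is defined at a complex $X$ if the
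functor
\[
Y\longmapsto\varinjlim_{X'\to X}\Hom_{\D(T)}(\LL^0X',Y)
\]
is corepresentable, where $X'\to X$ runs through the quasi-isomorphisms in the
homotopy category $\mathrm{K}(S)$ of complexes. Its value is the corepresenting
object. If it is defined everywhere, it has the usual universal property of a
left derived functor.

\begin{thm}\label{thm:criterion}
The following assertions are equivalent:
\begin{enumerate}
\item $f^*\colon\D(T)\to\D(S)$ admits a left adjoint.
\item $f$ is open, and the left derived functor of $\LL^0$ is defined everywhere.
\item $f$ is open, and each $K\in\cK(S)$ has an open subgroup which kills
$\HH^n_f(K,Y)$ for all $n\in\Z$ and $Y\in\D(T)$.
\end{enumerate}
If they hold, then the functors in (a) and (b) coincide, and $U$ is uniformly
locally acyclic.
\end{thm}
\begin{proof}
Assertion (a) says that $f^*$ preserves products, and it implies that $f$ is open
by Theorem~\ref{thm:complete}. So (a) and (c) are equivalent by
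Lemma~\ref{lem:products}. By Lemma~\ref{lem:necessary}, (c) implies that $U$ is
uniformly locally acyclic.

The rest is formal. Let $f$ be open and $Y$ be K-injective. The calculus of
fractions gives
\begin{align*}
\Hom_{\D(S)}(X,f^*Y)&=\varinjlim_{X'\to X}\Hom_{\mathrm{K}(S)}(X',f^*Y)\\
&=\varinjlim_{X'\to X}\Hom_{\mathrm{K}(T)}(\LL^0X',Y)
=\varinjlim_{X'\to X}\Hom_{\D(T)}(\LL^0X',Y),
\end{align*}
naturally in $X$ and $Y$. Thus (a) and (b) ask for the corepresentability of the
same functors.
\end{proof}

\begin{thm}\label{thm:kernel}
Assume that $f$ is open and that one of the following conditions holds:
\begin{enumerate}
\item $U$ is uniformly locally acyclic, and $T$ is locally of finite cohomological
dimension.
\item $U$ is locally acyclic, and for each $N$ in some basis of $\cK(U)$ one has
$\HH^n(N,\Lf)=0$ for $n\gg0$.
\end{enumerate}
Then $f^*\colon\D(T)\to\D(S)$ admits a left adjoint.
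\end{thm}
\begin{proof}
(a) We first show that $f^*$ preserves the product of any family in $\D^+(T)$,
with no common lower bound. Let $H_0$ and $d$ be as in the definition of locally
finite cohomological dimension. To apply Lemma~\ref{lem:products}, it suffices to
treat groups $K$ with $f(K)\subseteq H_0$.

For $Y\in\D^+(T)$, choose $Y$ and the resolution $J$ of $f^*Y$ as bounded below
complexes of injectives. Then $B_K\coloneqq C_Y^{K_U}$ is a bounded below complex
of injective $f(K)$-representations. We obtain a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{a,b}=\HH^a\bigl(f(K),\HH^b(B_K)\bigr)\Longrightarrow\HH_f^{a+b}(K,Y),
\end{equation}
which is compatible with restriction and concentrated in the columns
$0\le a\le d$.

The terms of $J$ are direct summands of $K$-representations induced from the
trivial group, so they are acyclic for $K_U$. Hence $B_K$ is quasi-isomorphic to
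the cone of $Y\to C^\bullet(K_U,\Z)\otimes Y$. In the derived category of abelian
groups, $Y$ is isomorphic to $\bigoplus_j\HH^j(Y)[-j]$. As $C^\bullet(K_U,\Z)$ is
torsion-free, the choice of one such isomorphism yields isomorphisms of abelian
groups
\[
\HH^b(B_K)\cong\bigoplus_{j<b}\HH^{b-j}\bigl(K_U,\HH^j(Y)\bigr),
\]
compatible with restriction in $K$.

Choose open subgroups $K=K_0\supseteq K_1\supseteq\dots\supseteq K_{d+1}$ such that
$(K_{i+1})_U$ kills $\HH^n((K_i)_U,V)$ for all $n\ge1$ and all $\Lambda$-modules
$V$. Restriction from $K_i$ to $K_{i+1}$ is then zero on the $E_2$-page of
\eqref{eq:ss}, so it raises the filtration on the abutment. Therefore $K_{d+1}$
kills $\HH^n_f(K,Y)$ for all $n$ and all $Y\in\D^+(T)$. This proves the claim.

Now let $Y_i\in\D(T)$ be arbitrary. By Lemma~\ref{lem:leftcomplete}, $Y_i$ is the
fibre of an endomorphism of $P_i\coloneqq\prod_n\tau^{\ge-n}Y_i$. By the claim,
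\[
f^*\prod_iP_i\cong\prod_{i,n}f^*\tau^{\ge-n}Y_i\cong\prod_if^*P_i .
\]
Passing to fibres shows that $f^*$ preserves $\prod_iY_i$.

(b) By Theorem~\ref{thm:complete} there is a left adjoint $\widehat{\LL}$ on the
left completions. The groups $K\in\cK(S)$ with $\HH^n(K_U,\Lf)=0$ for $n\gg0$ form
a basis. Fix such a $K$. For $I\in\Rep(T)$ injective, \eqref{eq:injective} and
Lemma~\ref{lem:shapiro}(b) give
\[
\Hom\bigl(\HH^{-n}(\widehat{\LL}\Lambda[S/K]),I\bigr)=\HH^n(K,f^*I)
\subseteq\HH^n(K_U,I).
\]
By Proposition~\ref{prop:flat}(c), the right hand side vanishes for all $n$ beyond
a bound which does not depend on $I$. Hence $\widehat{\LL}\Lambda[S/K]$ is bounded
below, and Lemma~\ref{lem:descend} applies.
\end{proof}

\section{The left adjoint of derived parabolic induction}\label{sec:parabolic}
\subsection{Pro-\texorpdfstring{$p$}{p} kernels of finite cohomological dimension}
Applying \eqref{eq:fitting} to $V=\Lambda$, we see that $e_p<\infty$ if and only if
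$\Lambda=\Lambda_1\times\Lambda_2$, with $p$ nilpotent in $\Lambda_1$ and
invertible in $\Lambda_2$. (Either factor may be zero.) In the next statement the
monoid $T$ is arbitrary.

\begin{thm}\label{thm:pro-p}
Suppose that $U$ has an infinite open pro-$p$ subgroup $N$ with $\cd_pN<\infty$.
The following assertions are equivalent:
\begin{enumerate}
\item $f^*\colon\D(T)\to\D(S)$ admits a left adjoint.
\item $f^*\colon\Dh(T)\to\Dh(S)$ admits a left adjoint.
\item $f$ is open, and either $e_p=0$, or $e_p<\infty$ and $\HH^*(N,\F_p)$ is
finite.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N'\subseteq N$ be open. For $n\ge1$ we have
$\HH^n(N',\Lf)=\HH^n(N',p^{-e_p}\Z/\Z)$, and this vanishes for $n>\cd_pN$. By
Theorems~\ref{thm:complete}, \ref{thm:criterion} and~\ref{thm:kernel}(b), both (a)
and (b) therefore say that $f$ is open and $U$ is locally acyclic.

Assume (c). If $e_p=0$, the groups above vanish. Otherwise they are finite by
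Shapiro's lemma, because all composition factors of a finite $p$-primary $N$-module
are isomorphic to $\F_p$. So $U$ is locally acyclic.

Conversely, let $U$ be locally acyclic and $e_p>0$. Then $U$ is also locally
acyclic over the non-zero ring $\Lambda/p\Lambda$. By
Proposition~\ref{prop:flat}(a), $\HH^*(N',\F_p)$ is finite for every open
$N'\subseteq N$. Put $\chi(N')=\sum_n(-1)^n\dim\HH^n(N',\F_p)$. Shapiro's lemma and
the same d\'evissage give $\chi(N')=[N:N']\chi(N)$.

Suppose that $e_p=\infty$. Then $\HH^n(N',\Q_p/\Z_p)$ is finite for $n\ge1$. The
long exact sequence for multiplication by $p$ on $\Q_p/\Z_p$, which is surjective
on $\HH^0$, gives $\chi(N')=1$ for all $N'$. This is impossible, since $N$ has a
proper open subgroup.
\end{proof}

\subsection{Reductive groups}
Let $G$ be the group of points of a connected reductive group over a
non-archimedean local field $\field$ of residue characteristic $p$. Let $P=UM$ be a
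proper parabolic subgroup, $f\colon P\to M$ the projection, and
$i_M^G=\Ind_P^G\circ f^*$. The criteria above apply to both kinds of local field.

\begin{cor}\label{cor:parabolic}
If $\operatorname{char}\field=0$, then $i_M^G\colon\D(M)\to\D(G)$ admits a left
adjoint if and only if $e_p<\infty$. If $\operatorname{char}\field=p$, the
condition is $e_p=0$. The same holds for the left completions.
\end{cor}
\begin{proof}
The space $P\backslash G$ is compact, and $G\to P\backslash G$ has a continuous
section. Hence $\Ind_P^G$ is exact and faithful. It has restriction as an exact left
adjoint. On $\D$, $\D^{\ge0}$ and $\Dh$ it is therefore a conservative functor with
a left adjoint. So $i_M^G$ has a left adjoint if $f^*$ does. Conversely, if $i_M^G$
has a left adjoint on $\D$ or on $\Dh$, then it preserves products in $\D^{\ge0}$.
Then so does $f^*$, and the assertions of Theorem~\ref{thm:complete} hold.

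In characteristic $0$, the group $U$ is a $p$-adic Lie group of positive dimension.
It has an open pro-$p$ subgroup of finite cohomological dimension with finite mod
$p$ cohomology \cite[V.2.5.8]{Lazard}. Thus Theorem~\ref{thm:pro-p} applies.

In characteristic $p$, every $N\in\cK(U)$ is an infinite nilpotent pro-$p$ group of
finite exponent. If $e_p=0$, then $\HH^n(N,\Lf)=0$ for $n\ge1$, and
Theorem~\ref{thm:kernel}(b) applies. If $e_p>0$, then
$\HH^1(N,\Lf)\supseteq\Hom(N,\Z/p)$ is infinite, since a topologically finitely
generated nilpotent pro-$p$ group of finite exponent is finite.
\end{proof}

\section{Examples of infinite cohomological dimension}\label{sec:examples}
In this section $\Lambda$ is a field of characteristic $p>0$. We fix a finite field
$\F$ of characteristic $p$ with more than two elements and abbreviate
$\HH^*(-)\coloneqq\HH^*(-,\F)$. Cohomology with trivial coefficients commutes with
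extension of the coefficient field. All properties considered below may therefore
be tested with $\F$ in place of $\F_p$ or $\Lambda$.

\subsection{Infinite products}
We write $\Fr(P)$ for the Frattini subgroup of a pro-$p$ group $P$. If $P$ is
finitely generated, the kernel of $\Aut(P)\to\Aut(P/\Fr(P))$ is a pro-$p$ group
\cite[Prop.~5.5]{DDMS}. The following lemma is standard.

\begin{lem}\label{lem:coprime}
Let $\Gamma$ be a finite group of order prime to $p$, and let $V$ be a finite
$\F_p[\Gamma]$-module.
\begin{enumerate}
\item There is a free pro-$p$ group $F$ with $\Gamma$-action such that
$F/\Fr(F)=V$.
\item If $\Gamma$ acts on a pro-$p$ group $P$, then every equivariant homomorphism
$V\to P/\Fr(P)$ lifts to an equivariant homomorphism $F\to P$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the Schur--Zassenhaus theorem, as $\Aut(F)\to\Aut(V)$ is
surjective with pro-$p$ kernel. For (b), note that $\cd_p(F\rtimes\Gamma)\le1$.
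Hence the map $F\rtimes\Gamma\to(P/\Fr(P))\rtimes\Gamma$ lifts to $P\rtimes\Gamma$
\cite[I, Prop.~16]{Serre}. By Schur--Zassenhaus, a conjugate of the lift under
$\Fr(P)$ is the identity on $\Gamma$. Restrict this conjugate to $F$.
\end{proof}

Put $C\coloneqq\F^\times$, and let $C_n\subseteq C^n$ be the kernel of the
multiplication map to $C$. If $C$ acts on profinite groups
$\Gamma_1,\dots,\Gamma_n$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\HH^*\bigl((\Gamma_1\times\dots\times\Gamma_n)\rtimes C_n\bigr)
=\bigoplus_{\chi\colon C\to\F^\times}\ \bigotimes_{i=1}^n\HH^*(\Gamma_i)_\chi ,
\end{equation}
where the subscript denotes the $\chi$-eigenspace.

Let $\Pi$ be a free pro-$p$ group with an action of $\F^\times$ whose Frattini
quotient is $\F$ with the scalar action. Put
\[
\Delta\coloneqq\Pi\rtimes\F^\times,\qquad \Pi_0\coloneqq\Pi,\qquad
\Pi_{r+1}\coloneqq\Fr(\Pi_r).
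\]
Since $\HH^1(\Pi)$ has no invariants, $\HH^{>0}(\Delta)=0$. The groups $\Pi_r$ are
free pro-$p$ of finite rank and form a basis of $\cK(\Delta)$, and $\Pi_{r+1}$ kills
$\HH^{>0}(\Pi_r)$.

\begin{ex}\label{ex:products}
(a) Let $U=\prod_{i\ge1}\Delta$. The subgroups $\Pi_r^m\times\prod_{i>m}\Delta$ form
a basis and have finite total cohomology. By Theorem~\ref{thm:kernel}(b), inflation
along \emph{every} open homomorphism with kernel $U$ has a left adjoint on $\D$. Yet
each open subgroup of $U$ contains $\Z_p^n$ for all $n$, and so it has infinite
cohomological dimension.

(b) Let $U=\prod_{n\ge1}(\Pi^n\rtimes C_n)$. By \eqref{eq:kunneth}, the cohomology
of the $n$-th factor is finite, and it is non-zero exactly in degrees $0$ and $n$.
Replacing the first $m$ factors by the groups $\Pi_r^n$, we obtain a basis of
subgroups with finite cohomology in each degree. So $U$ is locally acyclic. It is
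not uniformly so, because every open subgroup contains almost all factors. Thus
inflation along $U\to\{1\}$ has a left adjoint on $\Dh$, but not on $\D$.
\end{ex}

\subsection{Construction of the counterexample}
By Lemma~\ref{lem:coprime}(a) there is a free pro-$p$ group $X$ with an action of
$\F^\times\times C$ such that $X/\Fr(X)=\F$, with $(u,c)$ acting by $u^{-1}c$. Form
the free pro-$p$ product
\[
\Phi\coloneqq X\amalg\coprod_{a\in\F}X_a
\]
of $X$ with copies $X_a$ of $X$. Denote the elements of $\F\rtimes\F^\times$ by
$t_bs_u$, with $b\in\F$ and $u\in\F^\times$. We let
$(\F\rtimes\F^\times)\times C$ act on $\Phi$ as follows. The element $t_b$ fixes $X$
and maps $X_a$ identically to $X_{a+b}$. The element $(s_u,c)$ maps $X$ to $X$ and
$X_a$ to $X_{ua}$, in both cases by the automorphism $(u,c)$. The Frattini quotient
$E$ of $\Phi$ is an $\F$-vector space with basis $x$ and $y_a$ ($a\in\F$), on which
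$C$ acts by scalars and
\[
t_bx=x,\qquad t_by_a=y_{a+b},\qquad s_ux=u^{-1}x,\qquad s_uy_a=u^{-1}y_{ua}.
\]

By Lemma~\ref{lem:coprime}(b) there is an $(\F^\times\times C)$-equivariant
homomorphism $\varphi\colon X_0\to X\amalg X_0$ which lifts the $\F$-linear map
$y_0\mapsto y_0+x$. Let $\tau$ be the endomorphism of $\Phi$ which is the identity on
$X$ and equals $t_a\varphi t_a^{-1}$ on $X_a$. It commutes with
$(\F\rtimes\F^\times)\times C$. On $E$ it fixes $x$ and sends $y_a$ to $y_a+x$. Hence
$\tau$ is an automorphism, and it defines a continuous action of
$Z\coloneqq\Z_p$. Using $\Delta/\Pi_1=\F\rtimes\F^\times$, we have obtained an action
of $\Delta\times Z\times C$ on $\Phi$.

The module $E$ has no coinvariants under $C$ and none under $\Delta$. Thus
$\HH^1(\Phi)^C=\HH^1(\Phi)^\Delta=0$. For a closed subgroup
$\Gamma\subseteq\Delta\times Z$, the Hochschild--Serre spectral sequence therefore
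gives natural isomorphisms
\begin{equation}\label{eq:eigen}
\HH^n(\Phi\rtimes\Gamma)_\chi=
\begin{cases}
\HH^n(\Gamma),&\text{if $\chi=1$,}\\
\HH^{n-1}\bigl(\Gamma,\HH^1(\Phi)_\chi\bigr),&\text{if $\chi\ne1$.}
\end{cases}
\end{equation}

Write $\Phi^n$ for the $n$-th direct power of $\Phi$, and put
\[
A_m\coloneqq\Phi^1\amalg\dots\amalg\Phi^m,\qquad A\coloneqq\varprojlim_mA_m,\qquad
R\coloneqq\prod_{i\ge1}\Delta\times\prod_{n\ge1}C_n,\qquad
T\coloneqq\prod_{n\ge1}Z^n.
\]
The transition maps collapse the last free factor, so that $A_m$ is a retract of
$A$. The group $R\times T$ acts on $\Phi^n$ coordinatewise through its quotient
$\Delta^n\times C_n\times Z^n$, where $\Delta^n$ consists of the first $n$ copies of
$\Delta$. This defines a continuous action on $A$. Finally, put
\[
U\coloneqq A\rtimes R,\qquad S\coloneqq A\rtimes(R\times T)=U\rtimes T,
\]
and let $f\colon S\to T$ be the projection.

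\begin{thm}\label{thm:counter}
The functor $\D(\{1\})\to\D(U)$ admits a left adjoint, but
$f^*\colon\D(T)\to\D(S)$ does not.
\end{thm}

The first assertion follows from Proposition~\ref{prop:U-acyclic} and
Theorem~\ref{thm:kernel}(a). The second follows from Proposition~\ref{prop:fails}
and \eqref{eq:les}, which show that condition (c) of Theorem~\ref{thm:criterion}
fails for $K=S$ and $Y=\Lambda$.

\subsection{The kernel is uniformly locally acyclic}
We use the Mayer--Vietoris theorem \cite[Thm.~4.1.4]{NSW} for a finite free pro-$p$
product $P=\coprod_jP_j$ and a discrete $p$-primary $P$-module $W$. It says that
restriction $\HH^b(P,W)\to\bigoplus_j\HH^b(P_j,W)$ is bijective for $b\ge2$, and that
there is an exact sequence
\[
0\to W/W^P\to\bigoplus_jW/W^{P_j}\to\HH^1(P,W)\to\bigoplus_j\HH^1(P_j,W)\to0 .
\]
By Shapiro's lemma it follows that every open subgroup of $A_m$ has finite total
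cohomology.

For $m,r\ge1$ put
\[
R_{m,r}\coloneqq\Pi_r^m\times\prod_{i>m}\Delta\times\prod_{n>m}C_n\subseteq R .
\]
This group centralizes $A_m$, and $R_{m,r+1}$ kills
$\HH^{>0}(R_{m,r})=\HH^{>0}(\Pi_r^m)$. For an open normal subgroup $B\subseteq A_m$,
let $A_B$ be its preimage in $A$. The groups $A_B\rtimes R_{m,r}$ form a basis of
$\cK(U)$.

\begin{lem}\label{lem:detect}
Write $R'=R_{m,r}$. A class in $\HH^*(A_B\rtimes R')$ is zero if it vanishes on
$B\times R'$ and on the subgroups $g(\Phi^n\rtimes R')g^{-1}$ for all $n>m$ and
$g\in A_m$.
\end{lem}
\begin{proof}
The class is inflated from $P\rtimes R'$, where $P$ is the preimage of $B$ in $A_l$
for some $l>m$. Let $(P_j)_j$ be the family consisting of $B$ and the groups
$g\Phi^ng^{-1}$, where $m<n\le l$ and $g$ runs through representatives of
$B\backslash A_m$. These are $R'$-stable subgroups of $P$.

Apply the Mayer--Vietoris theorem to
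$A_l=A_m\amalg\Phi^{m+1}\amalg\dots\amalg\Phi^l$ and $W=\Ind_P^{A_l}\F$. The factors
$\Phi^n$ with $n>m$ act trivially on $W$, so the first map in the exact sequence is
bijective. By Shapiro's lemma, restriction $\HH^b(P)\to\bigoplus_j\HH^b(P_j)$ is
thus bijective for all $b\ge1$. In other words,
\[
\tau^{\ge1}\RR\HH^0(P,\F)\longrightarrow\bigoplus_j\tau^{\ge1}\RR\HH^0(P_j,\F)
\]
is an isomorphism in the derived category of smooth $R'$-representations. So a class
which vanishes on every $P_j\rtimes R'$ maps to zero in
$\HH^*(R',\tau^{\ge1}\RR\HH^0(P,\F))$, that is, it is inflated from $R'$. As it also
vanishes on $R'$, it is zero.
\end{proof}

\begin{prop}\label{prop:U-acyclic}
The group $U$ is uniformly locally acyclic.
\end{prop}
\begin{proof}
Let $N=A_B\rtimes R'$, with $B\subseteq A_m$ and $R'=R_{m,r}$ as above. Let
$\tilde B$ be the preimage of $B$ in $A_{m+1}$. Choose $B'\subseteq\tilde B$, open
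and normal in $A_{m+1}$, which kills $\HH^{>0}(\tilde B)$. Put $R''=R_{m+1,r+1}$. We
claim that $A_{B'}\rtimes R''$ kills $\HH^{>0}(N)$. By Lemma~\ref{lem:detect}, there
are two kinds of subgroup to consider.

The inclusion of $B'\times R''$ in $N$ factors through $\tilde B\times R_{m+1,r}$.
By the K\"unneth formula, $B'\times R''$ therefore kills $\HH^{>0}(N)$.

Now let $n>m+1$ and $g\in A_{m+1}$. Write $g=hg_0$ with $g_0\in A_m$ and $h$ in the
kernel of $A_{m+1}\to A_m$. Then $h\in N$, and $g_0$ normalizes $N$. Hence the
inclusion of $g(\Phi^n\rtimes R'')g^{-1}$ in $N$ factors through
$g(\Phi^n\rtimes R')g^{-1}$. It remains to show that $\Phi^n\rtimes R''$ kills
$\HH^{>0}(\Phi^n\rtimes R')$.

We may discard the copies of $\Delta$ with index $i>n$ and the factors $C_{n'}$ with
$n'\neq n$. Indeed, they form a direct factor of both groups without higher
cohomology. By \eqref{eq:kunneth}, the restriction map is then the sum over $\chi$
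of the tensor products of the maps
\[
\rho_{i,\chi}\colon\HH^*(\Phi\rtimes\Delta'_i)_\chi\longrightarrow
\HH^*(\Phi\rtimes\Delta''_i)_\chi,\qquad 1\le i\le n.
\]
Here $(\Delta'_i,\Delta''_i)$ is $(\Pi_r,\Pi_{r+1})$ for $i\le m$, it is
$(\Delta,\Pi_{r+1})$ for $i=m+1$, and it is $(\Delta,\Delta)$ for $i>m+1$. We use
\eqref{eq:eigen}. If $\chi=1$, every $\rho_{i,\chi}$ vanishes in positive degrees.
If $\chi\ne1$, then $\rho_{m+1,\chi}$ is the restriction
\[
\HH^*\bigl(\Delta,\HH^1(\Phi)_\chi\bigr)\longrightarrow
\HH^*\bigl(\Pi_{r+1},\HH^1(\Phi)_\chi\bigr).
\]
Its source is zero in degree $0$. In positive degrees it vanishes because it factors
through the cohomology of $\Pi_r$, which acts trivially on $\Phi$. So
$\rho_{m+1,\chi}=0$, and the claim follows.
\end{proof}

\subsection{The left adjoint does not exist}
\begin{prop}\label{prop:fails}
For every open subgroup $K\subseteq S$ there is a class in $\HH^*(S)$ whose
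restriction to $K$ is not inflated from $f(K)$.
\end{prop}
\begin{proof}
On $\tilde E\coloneqq E\oplus\F w$ define $\F$-linear operators, all fixing $w$, by
\begin{align*}
t_bx&=x+bw,& s_ux&=u^{-1}x,& \tau x&=x,\\
t_by_a&=y_{a+b},& s_uy_a&=u^{-1}y_{ua},& \tau y_a&=y_a+x+aw.
\end{align*}
They satisfy $t_bt_{b'}=t_{b+b'}$, $s_us_{u'}=s_{uu'}$ and $s_ut_bs_u^{-1}=t_{ub}$.
The operator $\tau$ has order $p$. It commutes with the others, since this is clear
on $x$ and $w$, and
\[
t_b\tau y_a=y_{a+b}+x+(a+b)w=\tau t_by_a,\qquad
s_u\tau y_a=u^{-1}(y_{ua}+x)+aw=\tau s_uy_a .
\]
We obtain an extension $0\to\F\to\tilde E\to E\to0$ of smooth
$\F[\Delta\times Z]$-modules. It does not split over $Z$, because
$w=(\tau-1)(y_1-y_0)$.

The $\F$-linear dual of $E$ is the eigenspace $\HH^1(\Phi)_\chi$ for a character
$\chi\ne1$. By \eqref{eq:eigen}, the extension therefore defines a class
\[
\gamma\in\HH^2\bigl(\Phi\rtimes(\Delta\times Z)\bigr)_\chi
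\]
with non-zero restriction to $\Phi\rtimes Z$. Its restriction to $Z$ is zero, since
$C$ acts trivially on $\HH^*(Z)$. By \eqref{eq:kunneth}, $\gamma^{\otimes n}$ is a
class on the quotient $(\Phi\rtimes(\Delta\times Z))^n\rtimes C_n$ of $S$. Let
$\gamma_n\in\HH^{2n}(S)$ be its inflation.

The restriction of $\gamma_n$ to the subgroup $\Phi^n\rtimes Z^n\subseteq S$ is
non-zero, and it vanishes on $Z^n$. Hence this restriction is not inflated from
$Z^n=f(\Phi^n\rtimes Z^n)$. As $K$ contains $\Phi^n\rtimes Z^n$ for $n\gg0$, the
class $\gamma_n$ has the required property for such $n$.
\end{proof}

\begin{rmk*}
By Theorem~\ref{thm:complete}, the same homomorphism $f$ does admit a left adjoint
on the left completions. Both hypotheses (a) and (b) of Theorem~\ref{thm:B}
necessarily fail for it.
\end{rmk*}

\begin{thebibliography}{DDMS99}

\bibitem[BDS16]{BDS}
P.~Balmer, I.~Dell'Ambrogio, and B.~Sanders,
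\emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism},
Compos. Math. \textbf{152} (2016), 1740--1776.

\bibitem[Bor48]{Borsuk}
K.~Borsuk,
\emph{Sur un espace compact localement contractile qui n'est pas un r\'etracte
absolu de voisinage}, Fund. Math. \textbf{35} (1948), 175--180.

\bibitem[Bro87]{Brown}
K.~S. Brown, \emph{Finiteness properties of groups},
J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem[Del73]{Deligne}
P.~Deligne, \emph{Cohomologie \`a supports propres}, Expos\'e XVII in SGA~4,
Lecture Notes in Math. 305, Springer, 1973.

\bibitem[DDMS99]{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann, and D.~Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[Hey23]{Heyer}
C.~Heyer, \emph{The left adjoint of derived parabolic induction},
Math. Z. \textbf{305} (2023); arXiv:2204.11581.

\bibitem[HM24]{HM}
C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations},
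arXiv:2410.13038.

\bibitem[HMS25]{HMS}
M.~Hoff, S.~D. Meier, and M.~Spie{\ss},
\emph{On the right derived functors of ordinary parts}, with an appendix joint with
C.~Heyer, arXiv:2508.14598.

\bibitem[Laz65]{Lazard}
M.~Lazard, \emph{Groupes analytiques $p$-adiques},
Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mit81]{Mitchell}
B.~Mitchell, \emph{A quick proof of the Gabriel--Popesco theorem},
J. Pure Appl. Algebra \textbf{20} (1981), 313--315.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Roo06]{Roos}
J.-E. Roos, \emph{Derived functors of inverse limits revisited},
J. London Math. Soc. (2) \textbf{73} (2006), 65--83.

\bibitem[SS22]{SS}
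S.~Scherotzke and P.~Schneider, \emph{Derived parabolic induction},
Bull. Lond. Math. Soc. \textbf{54} (2022); arXiv:2009.03837.

\bibitem[Ser97]{Serre}
J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
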